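# The largest component of subcritical random hyperbolic graphs: the limit law and the line α = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diel and Mitsche determined the size of the largest component of the random hyperbolic graph with $\alpha>1$ up to polylogarithmic factors. We prove that this size, divided by $n^{1/(2\alpha)}$, converges to a Fréchet law, and we find the joint limit of the $k$ largest components. We then treat the rest of the subcritical phase. For $\alpha=1$ and every $\nu<\nu_c$, the largest component has size $n^{\rho(\nu)+o(1)}$ with $1/2<\rho(\nu)<1$. At $\nu=\nu_c$ there is already a giant component, as conjectured by Fountoulakis and Müller.

## 1. Introduction

Fix $\alpha\ge1$ and $\nu>0$, and put $R=2\log(n/\nu)$. The random hyperbolic graph $G$ of Krioukov et al. [10] has a Poisson($n$) number of independent vertices in the hyperbolic plane. Each has a uniform angle and a radius with density $\alpha\sinh(\alpha r)/(\cosh\alpha R-1)$ on $[0,R)$. Two vertices are adjacent if their distance is at most $R$. Let $L_1,L_2,\dots$ be the components in decreasing order of size, and let $\Delta_1\ge\Delta_2\ge\cdots$ be the degrees. "A.a.s." means with probability tending to one.

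### Previous results

For $\alpha>1$, Bode, Fountoulakis and Müller [2] proved $|L_1|\le n^{1/\alpha+o(1)}$ a.a.s. The best result I know of is that of Diel and Mitsche [3]: a.a.s.
$$n^{1/(2\alpha)}(\log n)^{-C}\le |L_1|\le n^{1/(2\alpha)}(\log n)^{C}.$$
Limit laws are known for the largest degrees of $G$ (Gassmann [5]). Sharp results on subcritical components are known in non-spatial power-law graphs (Janson [7], Lienau and Schulte [12]).

For $\alpha=1$, Fountoulakis and Müller [4] proved that there is a critical value $\nu_c$, with $|L_1|=o(n)$ below it and a giant component above it. They conjectured that there is a giant component at $\nu_c$. Kiwi and Mitsche [9] showed that $|L_2|$ is at least a power of $n$. The maximum degree gives $|L_1|\ge n^{1/2-o(1)}$.

### New results

We use the line model of [4]. Put $\lambda=\nu/\pi$. Let $\mathcal P$ be a Poisson process on $\mathbb R\times[1,\infty)$ with intensity
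$$\mu(dx\,dh)=\lambda\alpha h^{-\alpha-1}\,dx\,dh .$$
A point $u=(x_u,h_u)$ has *position* $x_u$ and *height* $h_u$. We regard every set of points as a graph, with
$$u\sim v\iff |x_u-x_v|\le\sqrt{h_uh_v}.$$
Let $\mathcal C(u)$ be the component of $u$ in $\mathcal P\cup\{u\}$. The typical point is $o=(0,h_o)$, where $h_o$ is independent of $\mathcal P$ and $\mathbb P(h_o>h)=h^{-\alpha}$.

**Theorem 1.** *Let $\alpha>1$ and $\nu>0$, and put*
$$\kappa=2\lambda\,\mathbb E\Big[\max_{u\in\mathcal C(o)}\sqrt{h_u}\Big],\qquad \kappa_0=2\lambda\,\mathbb E\sqrt{h_o}=\frac{4\alpha\nu}{\pi(2\alpha-1)} .$$
*Then $\kappa_0<\kappa<\infty$. If $\Gamma_1<\Gamma_2<\cdots$ is a unit-rate Poisson process on $(0,\infty)$, then for every fixed $k$,*
$$n^{-1/(2\alpha)}\big(|L_1|,\dots,|L_k|\big)\xrightarrow{d}\kappa\big(\Gamma_1^{-1/(2\alpha)},\dots,\Gamma_k^{-1/(2\alpha)}\big).$$
*In particular, for $y>0$,*
$$\mathbb P\big(|L_1|\le y\,n^{1/(2\alpha)}\big)\to\exp\big(-(\kappa/y)^{2\alpha}\big).\tag{1}$$
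*Moreover, a.a.s. $L_k$ is the component of the $k$-th closest vertex to the centre, and $|L_k|/\Delta_k\to\kappa/\kappa_0$ in probability.*

**Theorem 2.** *Let $\alpha=1$. There is $\nu_c\in[\pi,13\pi/4]$ with the following properties.*

*(a) If $\nu<\nu_c$, then $\log|L_1|/\log n$ converges in probability to a constant $\rho(\nu)$, and*
$$\tfrac12+2\lambda e^{-4\lambda}\le\rho(\nu)<1 .$$
*Also $\rho(\nu)\le\frac12+7\lambda$ for small $\nu$, and $\rho(\nu)\to1$ as $\nu\uparrow\nu_c$.*

*(b) If $\nu\ge\nu_c$, there is $c>0$ such that $|L_1|\ge cn$ a.a.s.*

Theorem 2 and (1) also hold with exactly $n$ vertices (Section 6). Hence $\nu_c$ is the critical value of [4], and part (b) proves their conjecture.

There is a giant component whenever $\alpha<1$ [2]. So Theorems 1 and 2(a) cover every parameter pair without a giant component. On the line $\alpha=1$ we obtain the exponent but not a limit law, and we have no closed form for $\rho$ or $\nu_c$.

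Both parts of Theorem 2 have analogues in other models. Mörters and Schleicher [13] found subcritical components polynomially larger than the maximum degree in graphs of preferential attachment type. Aizenman and Newman [1] proved that the transition in $1/|x-y|^2$ percolation is discontinuous.

We use the Mecke formula, the Harris–FKG inequality and the ergodic theorem for Poisson processes; see [11]. The constants $c,C>0$ may change from line to line and may depend on fixed parameters.

## 2. Preliminaries

### 2.1 Coupling with the line model

Put $N=n/\nu$, $\Lambda=\pi N$ and $T=N/\sqrt{\log N}$. Note that $\lambda\Lambda=n$. Represent the vertex with polar coordinates $(r,\varphi)$ by $(x,h)=(N\varphi/2,\,e^{R-r})$. Let $d(u,v)$ be the distance between positions on the circle $\mathbb R/\Lambda\mathbb Z$. The next lemma is a version of the approximation in [4].

**Lemma 3.** *We can couple $G$ and $\mathcal P$ so that a.a.s. the following hold.*

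1. *The vertices of $G$ are the points of $\mathcal P$ with position in $[0,\Lambda)$.*
2. *All their heights are at most $N\log N$. At most $\log N$ heights exceed $T$, and none does if $\alpha>1$.*
3. *Vertices of height at most $T$ are adjacent in $G$ if and only if $d(u,v)\le\sqrt{h_uh_v}$.*
4. *Every edge of $G$ satisfies $d(u,v)\le2\sqrt{h_uh_v}$.*

*Proof.* On $[0,\Lambda)\times(1,N^2]$, the vertex intensity of $G$ has density $(1-(h/N^2)^{2\alpha})/(1-N^{-2\alpha})^2$ with respect to $\mu$. So the two intensities on $[0,\Lambda)\times[1,\infty)$ differ by $O(N^{1-2\alpha})$ in total variation, which gives item 1. The expected number of points of this strip above height $h$ is $nh^{-\alpha}$, which gives item 2.

By the hyperbolic law of cosines, vertices of heights $h,h'$ at circle distance $d$ are adjacent if and only if $N\sin(d/N)\le F\sqrt{hh'}$, where
$$F^2=\frac{(1-h/(h'N^2))\,(1-h'/(hN^2))}{(1-h^2/N^4)\,(1-h'^2/N^4)} .$$
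For $h,h'\le N\log N$ we have $F=1+O((h+h')/N^2)$. Item 4 now follows from $\sin t\ge2t/\pi$ on $[0,\pi/2]$.

For $h,h'\le T$, the threshold for $d$ is $\sqrt{hh'}\,(1+O(hh'/N^2))$. The expected number of pairs violating item 3 is therefore at most
$$C\Lambda N^{-2}\Big(\int_1^Th^{3/2}h^{-2}\,dh\Big)^2=O(T/N)=o(1).\qquad\square$$

### 2.2 Cuts and downward clusters

Let $\mathcal P_H$ be the set of points of $\mathcal P$ of height at most $H$. An edge $uv$ with $x_u<x_v$ *covers* $[x_u,x_v)$ and has *length* $x_v-x_u$. A real number $x$ is an *$H$-cut* if no edge of $\mathcal P_H$ covers it. This event is decreasing, and it depends only on the points in $[x-H,x+H]\times[1,H]$. Put
$$p(H)=\mathbb P(0\text{ is an }H\text{-cut}),\qquad q(H)=\mathbb P([0,H]\text{ contains an }H\text{-cut}),\qquad q_0=\inf_{H\ge1}q(H).$$

Since $\sqrt{hh'}\le(h+h')/2$, every edge covering $0$ has an endpoint in $\{|x|\le h/2\}$. This region is essentially the separation zone of [3]. Hence
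$$q(H)\ge p(H)\ge\exp\Big(-\lambda\alpha\int_1^Hh^{-\alpha}\,dh\Big).\tag{2}$$
For $\alpha>1$ this gives $q_0>0$. Taking $H=\infty$ and using ergodicity, it also shows that all components of $\mathcal P$ are finite when $\alpha>1$.

For any point $u$, let $D(u)$ be its component in $\mathcal P_{h_u}\cup\{u\}$, and put $\operatorname{rad}(u)=\sup_{z\in D(u)}|x_z-x_u|$. Write $v_H=(0,H)$. Raising a point preserves its edges, so $|D(v_H)|$ is nondecreasing in $H$.

**Lemma 4.** *Suppose $q_0>0$. For all $H\ge1$, $t\ge0$ and $s\ge1$,*
$$\mathbb P(\operatorname{rad}(v_H)\ge tH)\le Ce^{-ct},\qquad \big\||D(v_H)|\big\|_s\le C_sH .$$

*Proof.* The intervals $[(3i+1)H,(3i+2)H]$, $i\in\mathbb Z$, contain $H$-cuts independently, each with probability at least $q_0$. Edges from $v_H$ to $\mathcal P_H$ are shorter than $H$, so $D(v_H)$ cannot pass any such cut. This gives the first bound.

If $\operatorname{rad}(v_H)\in[(k-1)H,kH)$, then $|D(v_H)|-1$ is at most the number of points with $|x|\le kH$. That number has $L^{2s}$ norm at most $C_skH$. Apply Cauchy–Schwarz and sum over $k$. $\square$

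We also use the *boxes* $B_{j,i}=[i2^j,(i+1)2^j)\times[2^j,2^{j+1})$, for $j\ge0$ and $i\in\mathbb Z$. The points in a box form a clique, and $\mu(B_{j,i})\le\lambda2^{-(\alpha-1)j}$.

## 3. Proof of Theorem 1

In this section $\alpha>1$. Call $u$ a *top* if $\mathcal C(u)=D(u)$, that is, if $u$ is the highest point of its component.

Each component of $D(v_H)\setminus\{v_H\}$ is a component of $\mathcal P_H$. It therefore equals $D(u)$, where $u$ is its highest point. Call these points $u$ the *children* of $v_H$. Each box contains at most one child, and every child satisfies
$$|x_u|\le\sqrt{h_uH}+\operatorname{rad}(u).\tag{3}$$
Let $S_j$ be the sum of $|D(u)|$ over the children with $h_u\in[2^j,2^{j+1})$. Then $|D(v_H)|=1+\sum_jS_j$.

**Lemma 5.** *Fix $s\ge1$ and put $\delta=(\alpha-1)/s$. Uniformly in $H$ and $j$,*
$$\|S_j\|_s\le C(j+1)2^{-\delta j}\sqrt H,\qquad\big\||D(v_H)|\big\|_s\le C\sqrt H .$$

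*Proof.* Let $\phi(H)=\||D(v_H)|\|_s$, which is finite by Lemma 4. Fix $j$ with $2^j\le H$, and put $\ell=\sqrt{2^{j+1}H}$.

For an integer $t\ge0$, the region $t\ell\le|x|<(t+1)\ell$ meets at most $C\sqrt{H/2^j}$ boxes $B_{j,i}$. By (3), a child in this region and in such a box has $\operatorname{rad}(u)\ge(t-1)h_u$. There is at most one child per box. So, by the Mecke formula, the contribution of one box within this region has $L^s$ norm at most
$$\mu(B_{j,i})^{1/s}\sup_{h\le2^{j+1}}\big\||D(v_h)|\,\mathbf 1\{\operatorname{rad}(v_h)\ge(t-1)h\}\big\|_s\le C2^{-\delta j}\min\{\phi(2^{j+1}),\,2^je^{-ct}\}.$$
The last step uses Cauchy–Schwarz and Lemma 4. Sum over the boxes and over $t$ with Minkowski's inequality. Since $\phi\ge1$, we get
$$\|S_j\|_s\le C(j+1)2^{-\delta j}\sqrt{H/2^j}\;\phi(2^{j+1}).\tag{4}$$

Put $a_k=2^{-k/2}\phi(2^k)$. Taking $H=2^k$ in (4) gives $a_k\le1+\sum_{j=1}^k\varepsilon_ja_j$, where $\varepsilon_j=Cj2^{-\delta j}$. Choose $J$ with $\sum_{j>J}\varepsilon_j\le\frac12$. Then
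$$\max_{j\le k}a_j\le1+\sum_{j\le J}\varepsilon_ja_j+\tfrac12\max_{j\le k}a_j .$$
So $(a_k)$ is bounded. Both claims follow from the monotonicity of $\phi$ and (4). $\square$

**Lemma 6.** *We have $\kappa_0<\kappa<\infty$. As $H\to\infty$, the probability that $v_H$ is a top tends to one, and $|D(v_H)|/\sqrt H\to\kappa$ in probability.*

*Proof.* Let every point $z\in\mathcal P$ send mass $\max_{u\in\mathcal C(z)}\sqrt{h_u}$ to the top of its component. By stationarity, the mean masses sent and received per unit length agree. Thus
$$\kappa=2\lambda\,\mathbb E\big[\sqrt{h_o}\,|D(o)|\,;\ o\text{ is a top}\big].\tag{5}$$
By Lemma 5, $\kappa\le C\,\mathbb Eh_o<\infty$. Also $\kappa>\kappa_0$, because $o$ has a higher neighbour with positive probability.

A point higher than $H$ that is adjacent to $D(v_H)$ lies in $\{h>H,\ |x|\le\operatorname{rad}(v_H)+\sqrt{hH}\}$. This region is determined by $\mathcal P_H$, and its expected measure is $O(H^{1-\alpha})$ by Lemma 4. So $v_H$ is a top with probability $1-O(H^{1-\alpha})$. In that case its children are exactly the tops of the components of $\mathcal P$ adjacent to it.

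Fix $J$. Let $F_J(w)$ be the sum of $|D(u)|$ over the tops $u\in\mathcal P$ with $h_u<2^J$ and $|x_u|\le w\sqrt{h_u}$. Let $\kappa_J$ be the right side of (5) with the extra restriction $h_o<2^J$. Split $[1,2^J)$ into thin bands of heights, bound $\sqrt{h_u}$ above and below on each band, and apply the ergodic theorem. This gives $F_J(w)/w\to\kappa_J$ almost surely as $w\to\infty$.

For fixed $\varepsilon\in(0,1)$ we claim that, with probability tending to one,
$$F_J(\sqrt H)\le\sum_{j<J}S_j\le F_J\big((1+\varepsilon)\sqrt H\big).$$
Suppose $v_H$ is a top. The left inequality is then immediate. By (3), a child with $h_u<2^J$ that is not counted on the right has $|x_u|\ge\sqrt H$ and $\operatorname{rad}(u)\ge\varepsilon|x_u|/2$. The expected number of such points is at most $C\int_{\sqrt H}^\infty e^{-c\varepsilon2^{-J}x}dx=o(1)$. This proves the claim.

Hence $H^{-1/2}\sum_{j<J}S_j\to\kappa_J$ in probability. Now let $J\to\infty$. Then $\kappa_J\to\kappa$, and $\sup_HH^{-1/2}\,\mathbb E\sum_{j\ge J}S_j\to0$ by Lemma 5. $\square$

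*Proof of Theorem 1.* Put $w_n=n^{1/(2\alpha)}$, and let $V$ be the set of points of $\mathcal P$ with position in $[0,\Lambda)$. Use the Mecke formula and substitute $h=yw_n^2$. The expected number of $u\in V$ with $\big||D(u)|-\kappa\sqrt{h_u}\big|>\varepsilon w_n$ is
$$\int_{w_n^{-2}}^\infty\mathbb P\Big(\big||D(v_{yw_n^2})|-\kappa w_n\sqrt y\big|>\varepsilon w_n\Big)\,\alpha y^{-\alpha-1}\,dy .$$
For fixed $y$, the probability tends to zero by Lemma 6. By Lemma 5 it is at most $\min\{1,Cy^{s/2}\}$. Taking $s>2\alpha$, dominated convergence gives
$$\max_{u\in V}\big||D(u)|-\kappa\sqrt{h_u}\big|=o_{\mathbb P}(w_n).\tag{6}$$
The degree of $v_H$ is Poisson with mean $\kappa_0\sqrt H$. So the same argument gives (6) for degrees in $\mathcal P$, with $\kappa_0$ in place of $\kappa$.

Let $u_1,u_2,\dots$ be the points of $V$ in decreasing order of height. The numbers $nh_{u_i}^{-\alpha}$ form a unit-rate Poisson process on $(0,n]$. So $(\sqrt{h_{u_i}}/w_n)_{i\le k+1}$ converges in law to $(\Gamma_i^{-1/(2\alpha)})_{i\le k+1}$, whose entries are distinct and positive. By Lemma 6 and the Mecke formula, for each $\varepsilon>0$ a.a.s. every point of $V$ higher than $\varepsilon w_n^2$ is a top. Thus $u_1,\dots,u_k$ are a.a.s. tops.

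It remains to pass from the line to the circle. Consider the edges of $\mathcal P$ that cover $0$ or $\Lambda$. Consider also the *wrapping* pairs, those $u,v\in V$ with $x_u+\Lambda-x_v\le\sqrt{h_uh_v}$, whose length we take to be the left side. The expected number of all these edges and pairs with length above $t$ is at most $C\,\mathbb E[hh';\,hh'>t^2]$, where $h,h'$ are independent copies of $h_o$. This tends to zero as $t\to\infty$, uniformly in $n$.

The components of $\mathcal P$ are finite and $\mathcal P$ is stationary. So the union $X$ of the components of $\mathcal P$ that meet these edges and pairs has size $O_{\mathbb P}(1)$. By (6), a.a.s. $u_1,\dots,u_k\notin X$. By Lemma 3, a.a.s. every vertex of $V\setminus X$ has the same neighbours and the same component in $G$ as in $\mathcal P$.

Every component of $G$ outside $X$ is therefore $D(u)$ for a top $u$. So (6) shows that a.a.s. $L_i=D(u_i)$ for all $i\le k$, and that
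$$|L_i|=\kappa\sqrt{h_{u_i}}+o_{\mathbb P}(w_n),\qquad\Delta_i=\kappa_0\sqrt{h_{u_i}}+o_{\mathbb P}(w_n).\qquad\square$$

## 4. The critical point on the line α = 1

In Sections 4 and 5, $\alpha=1$. The dilations $(x,h)\mapsto(ax,ah)$ now preserve both the intensity $\lambda h^{-2}dx\,dh$ and adjacency. In particular, the region
$$W(H)=\{h>H,\ |x|\le\sqrt{hH}\}$$
has measure $4\lambda$ for every $H\ge1$.

### 4.1 The cut exponent

**Lemma 7.** *There is a continuous, strictly increasing function $\chi=\chi(\lambda)\in(0,\lambda]$ such that*
$$H^{-\chi}\le p(H)\le e^{4\lambda}H^{-\chi}\qquad(H\ge1).\tag{7}$$
*Moreover $\chi(13/4)>1$.*

*Proof.* We claim that
$$e^{-4\lambda}p(H)p(H')\le p(HH')\le p(H)p(H').\tag{8}$$
Consider the event that no edge with both heights in $[1,H]$ covers $0$, and the same event for $(H,HH']$. These are independent and have probabilities $p(H)$ and $p(H')$. This gives the upper bound. An edge covering $0$ with one endpoint in each range has its higher endpoint in $W(H)$. Harris–FKG for the two events and $\{\mathcal P\cap W(H)=\emptyset\}$ gives the lower bound.

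Apply Fekete's lemma to both sides of (8). It shows that $\chi=-\lim\log p(H)/\log H$ exists and satisfies (7). By (2), $\chi\le\lambda$. For fixed $H$, the probability $p(H)$ is continuous in $\lambda$. By (7) the convergence is locally uniform in $\lambda$, so $\chi$ is continuous.

Since $\sqrt h+\sqrt{h'}-1\le\sqrt{hh'}$, any two points of $\{h\le4,\ |x|\le\sqrt h-\frac12\}$ are adjacent. The left and right halves of this region each have measure $5\lambda/8$. Hence
$$4^{-\chi}\le p(4)\le1-(1-e^{-5\lambda/8})^2 .$$
The right side is always below $1$, so $\chi>0$. At $\lambda=13/4$ it is below $1/4$, so $\chi(13/4)>1$.

Finally, superposing independent processes gives $p_{\lambda+\lambda'}\le p_\lambda p_{\lambda'}$. Therefore $\chi(\lambda+\lambda')\ge\chi(\lambda)+\chi(\lambda')>\chi(\lambda)$. $\square$

Define $\lambda_c\in[1,13/4]$ by $\chi(\lambda_c)=1$, and put $\nu_c=\pi\lambda_c$.

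The next proof adapts two ideas from random covering (Shepp [14], Kahane [8]): a second moment bound for the uncovered set, and conditioning on the first uncovered point. Gracar and Lees [6] also use a second moment bound for cuts, in a related model.

**Lemma 8.** *(i) If $\lambda<\lambda_c$, then $q_0\ge e^{-8\lambda}2^{-\chi}(1-\chi)^2$. In particular $q_0>0$, and $q_0\to1$ as $\lambda\to0$.*

*(ii) If $\lambda\ge\lambda_c$, then $q(H)\le C/\log H$ for $H\ge2$.*

*Proof.* (i) Let $d=|x-y|\in[2,H]$. If $x$ and $y$ are $H$-cuts, then each is a $(d/2)$-cut, and no edge with both heights in $(d/2,H]$ covers $x$. These three events are independent. By (7) and (8),
$$\mathbb P(x,y\text{ are }H\text{-cuts})\le p(d/2)^2p(2H/d)\le e^{8\lambda}(d/2)^{-\chi}p(H).$$
The last bound also holds trivially for $d<2$.

Let $Z$ be the Lebesgue measure of the set of $H$-cuts in $[0,H]$. Then $\mathbb EZ=Hp(H)$. Integrating the bound above gives
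$$\mathbb EZ^2\le e^{8\lambda}2^\chi p(H)H^{2-\chi}(1-\chi)^{-2}.$$
Now use $q(H)\ge(\mathbb EZ)^2/\mathbb EZ^2$ and $p(H)\ge H^{-\chi}$.

(ii) By monotonicity we may assume $\chi=1$. Let $Z$ now be the measure of the set of $H$-cuts in $[0,2H]$, so that $\mathbb EZ\le2e^{4\lambda}$. Let $\tau$ be the first $H$-cut in $[0,\infty)$. If $0<\tau\le H$, then $\tau=x_u$ for a unique $u\in\mathcal P_H$.

Add a fixed point $u\in(0,H]\times[1,H]$ to $\mathcal P_H$. Split the result into the set $\omega^-$ of points with position at most $x_u$, and the rest, $\omega^+$. Then $\{\tau=x_u\}=A\cap B$, where

- $A$ is the event that the edges of $\omega^-$ cover $[0,x_u)$;
- $B$ is the event that no edge joins $\omega^-$ to $\omega^+$.

For $1\le d\le H$, let $F_d$ be the event that no edge of $\omega^+$ covers $x_u+d$. On $B\cap F_d$, the point $x_u+d$ is an $H$-cut.

Suppose that $x_u+d$ is a $d$-cut of the original process $\mathcal P$, and that the translate of $W(d)$ centred at $x_u+d$ contains no point of $\mathcal P$. Then $F_d$ holds. Indeed, the left endpoint of an edge of $\omega^+$ covering $x_u+d$ is within distance $d$ of $x_u+d$. Since the translate is empty, this endpoint has height at most $d$. For the same reason the right endpoint then has height at most $d$, a contradiction. By Harris–FKG and (7),
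$$\mathbb P(F_d)\ge e^{-4\lambda}p(d)\ge e^{-4\lambda}/d .$$

Given $\omega^-$, both $B$ and $F_d$ are decreasing in $\omega^+$. So $\mathbb P(A\cap B\cap F_d)\ge\mathbb P(A\cap B)\,e^{-4\lambda}/d$. Integrate over $d$, and over $u$ using the Mecke formula. This gives
$$\mathbb EZ\ge e^{-4\lambda}\log H\cdot\mathbb P(0<\tau\le H).$$
Since $\mathbb P(\tau=0)=p(H)\le e^{4\lambda}/H$, part (ii) follows. $\square$

### 4.2 Proof of Theorem 2(b)

A finite component needs a cut at each of its two ends. At scale $2^k$ this will have probability $O(k^{-2})$, which is summable.

The *span* of a component is the smallest interval containing its positions. Its *length* is the length of that interval.

**Lemma 9.** *Take a set of points with distinct positions, finitely many in each bounded interval. If a component has span $[a,b]$, then no edge of length at most $b-a$ covers $b$. The same holds for $a-\varepsilon$ for all small $\varepsilon>0$.*

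*Proof.* We use a crossing property from [4]. Suppose $u\sim v$, $u'\sim v'$ and $x_u<x_{u'}<x_v<x_{v'}$. If $h_{u'}\ge h_v$, then $u\sim u'$; otherwise $v\sim v'$. So interlacing edges lie in one component.

An edge covering $b$ is not in the given component. If its left endpoint were in $(a,b)$, it would interlace with an edge of that component. So its left endpoint is to the left of $a$, and its length exceeds $b-a$. The other end is symmetric. $\square$

Let $\lambda\ge\lambda_c$. For $k\ge3$, let $A_k$ be the decreasing event that $[-2^{k+1},2^{k+1}]$ contains two $2^{k-2}$-cuts at distance at least $2^k$. Split this interval into 16 equal parts. The two cuts lie in parts at distance at least $2^{k-1}$, and such parts contain cuts independently. By Lemma 8(ii),
$$\mathbb P(A_k)\le16^2q(2^{k-2})^2\le C/k^2 .$$

For $H\le\infty$, let $\ell_H(u)$ be the length of the component of $u$ in $\mathcal P_H\cup\{u\}$, with $\ell_H(u)=0$ if $h_u>H$. By Lemma 9,
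$$2^k\le\ell_H(o)<\min\{2^{k+1},H\}\quad\text{implies}\quad A_k.\tag{9}$$
Choose $k_0$ with $\sum_{k\ge k_0}\mathbb P(A_k)\le\frac12$. By (9) and Harris–FKG,
$$\theta:=\mathbb P(\ell_\infty(o)=\infty)\ge\mathbb P\big(\ell_\infty(o)\ge2^{k_0}\big)\,\mathbb P\Big(\bigcap_{k\ge k_0}A_k^c\Big)>0 .$$

Let $G'$ be the graph on the points of $\mathcal P_T$ with position in $[0,\Lambda)$. By Lemma 3, it is a.a.s. a subgraph of $G$. The probability that $[0,\Lambda]$ contains a $T$-cut is at most $\lceil\Lambda/T\rceil q(T)=O(1/\sqrt{\log N})$. Suppose there is none. Then the edges of $G'$ cover $[T,\Lambda-T)$.

By Lemma 9, every component of $G'$ of length at least $T$ has a span containing $[T,\Lambda-T]$, and its right end is uncovered. There is at most one such component: given two, the one reaching further right would cover the right end of the other. This component contains every vertex $u$ with $x_u\in[2T,\Lambda-2T)$ and $\ell_T(u)\ge T$. We now count these vertices.

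Fix $j\ge3$, and then a finite $H$ with $\mathbb P(\ell_H(o)\ge2^j)>3\theta/4$. By the ergodic theorem, a.a.s. at least $3\theta n/4$ vertices with position in $[2T,\Lambda-2T)$ have $\ell_T\ge\ell_H\ge2^j$. By (9), the expected number of vertices with $2^j\le\ell_T<T$ is at most $Cn/j$. Apply Markov's inequality and let $j\to\infty$. We obtain that
$$\text{a.a.s. }G'\text{ has a component of size at least }\theta n/2\text{ whose span contains }[T,\Lambda-T].\tag{10}$$
This proves Theorem 2(b). $\square$

## 5. Proof of Theorem 2(a)

Let $\lambda<\lambda_c$. Lemma 4 applies, by Lemma 8(i). Define
$$m(H)=\mathbb E|D(v_H)|,\qquad\rho=\limsup_{H\to\infty}\frac{\log m(H)}{\log H}\le1 .$$
An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(H^{-A})$ for every $A$.

### 5.1 The exponent exceeds 1/2

In $\mathcal P_H\cup\{v_H\}$, link each point to the lowest of its higher neighbours, if it has any. Let $f(H)\le m(H)$ be the expected number of points whose chain of links reaches $v_H$, counting $v_H$ itself.

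A point $u=(x,h)$ with $h<H$ and $|x|\le\sqrt{hH}$ links to $v_H$ whenever the translate of $W(h)$ centred at $x$ contains no point of $\mathcal P$. This has probability $e^{-4\lambda}$. It is independent of the points below $u$, which determine the chains that reach $u$. With $a=2\lambda e^{-4\lambda}$, the Mecke formula gives
$$f(H)\ge1+a\sqrt H\,g(H),\qquad\text{where }g(H)=\int_1^Hf(h)h^{-3/2}\,dh .$$
Thus $g'(H)\ge ag(H)/H$ almost everywhere, and $g(H)\ge cH^a$ for $H\ge2$. Therefore $\rho\ge\frac12+2\lambda e^{-4\lambda}$.

### 5.2 The upper bound on $|L_1|$

**Lemma 10.** *For every $s>\rho$, w.o.p. $|D(v_H)|\le H^s$.*

*Proof.* Let $\sigma$ be the infimum of the $s>0$ for which the conclusion holds. By Lemma 4, $\sigma\le1$. Fix $s>\sigma$ and $\varepsilon\in(0,1)$. Put $K=\log^2H$, $H'=H^{1-\varepsilon}$ and $M=(H')^s$. The *hubs* are $v_H$ and the points of $\mathcal P$ in $[-KH,KH]\times(H',H]$.

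By Lemma 4, the definition of $\sigma$, Poisson tail bounds and the Mecke formula, the following hold w.o.p.

- We have $\operatorname{rad}(v_H)\le KH$, and there are at most $K^2H^\varepsilon$ hubs.
- Every $u\in\mathcal P_{H'}$ with $|x_u|\le KH$ is *good*, meaning that $\operatorname{rad}(u)\le Kh_u$ and $|D(u)|\le M$.

Assume these statements and remove the hubs from $D(v_H)$. What remains is a union of components of $\mathcal P_{H'}$, each adjacent to a hub. Each equals $D(u)$ for a good point $u$, whose position is within $\sqrt{h_uH}+Kh_u\le2K\sqrt{h_uH}$ of a hub's position. Each box contains at most one of these points $u$.

Let $Y_{j,i}$ be the largest value of $|D(u)|$ over good $u\in\mathcal P_{H'}\cap B_{j,i}$, or zero if there is no such point. Let $I_j$ be the set of $i$ for which $B_{j,i}$ comes within horizontal distance $2K\sqrt{2^{j+1}H}$ of a hub. Then w.o.p.
$$|D(v_H)|\le K^2H^\varepsilon+\sum_{j:\,2^j\le H'}\ \sum_{i\in I_j}Y_{j,i},\qquad|I_j|\le CK^3H^\varepsilon\sqrt{H/2^j}.\tag{11}$$

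Now condition only on the hubs, assuming there are at most $K^2H^\varepsilon$ of them. They determine the sets $I_j$ and are independent of the $Y_{j,i}$. By the Mecke formula, $\mathbb EY_{j,i}\le\lambda m(2^{j+1})\le C2^{j(\rho+\varepsilon)}$. Since $\rho\ge\frac12$, each inner sum in (11) has conditional mean at most $CK^3H^{\rho+2\varepsilon}$.

The variable $Y_{j,i}$ lies in $[0,M]$. It depends only on points within horizontal distance $(K+1)2^{j+1}$ of its box. So each inner sum splits, by residue classes of $i$, into $O(K)$ sums of independent variables.

For one such sum $S$, the inequality $e^y\le1+2y$ on $[0,1]$ gives $\mathbb Ee^{S/M}\le e^{2\mathbb ES/M}$. Hence $\mathbb P(S>2\mathbb ES+KM)\le e^{-K}$. Summing over the classes and over $j$, we find that w.o.p.
$$|D(v_H)|\le CK^4\big(H^{\rho+2\varepsilon}+H^{(1-\varepsilon)s}\big).$$
Letting $s\downarrow\sigma$ gives $\sigma\le\max\{\rho+2\varepsilon,(1-\varepsilon)\sigma\}$. So $\sigma\le\rho+2\varepsilon$ for every $\varepsilon$. $\square$

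Work on the event of Lemma 3, and put $H=9N\log N$. Let $X$ consist of $0$, $\Lambda$ and the positions of the vertices higher than $T$. Then $|X|\le\log N+2$.

Consider an edge of $G$ that is not an edge of $\mathcal P_T$. It either wraps around the circle or has an endpoint higher than $T$. So each of its endpoints $u$ with $h_u\le T$ is within distance $2\sqrt{h_uN\log N}$ of some $x\in X$. Such an endpoint is adjacent to the added point $(\lfloor x\rfloor,H)$.

A component of $G$ containing such an edge therefore lies in the union of the vertices higher than $T$ and the sets $D((\lfloor x\rfloor,H))$, $x\in X$. Every other component is a single vertex or lies in one set $D((i,H))$, with $i$ an integer in $[0,\Lambda]$. By Lemma 10 and a union bound over $i$, for every $\varepsilon>0$ we have a.a.s.
$$|L_1|\le(\log N+2)\Big(1+\max_{0\le i\le\Lambda}|D((i,H))|\Big)\le n^{\rho+\varepsilon}.$$

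### 5.3 The lower bound on $|L_1|$

Fix $H\ge2$ and $K\ge1$. Let $D^K$ be the component of $v_H$ when only the points of $\mathcal P$ in the window $[-KH,KH]\times[1,H)$ are used. Choose, by a fixed rule, a largest subset of $D^K\setminus\{v_H\}$ whose positions are pairwise more than $4K$ apart. Its size $\xi$ is a bounded random variable. Put $b=b(H,K)=\mathbb E\xi$.

We iterate this construction across scales. Start from a point of height at least $H^k$, and give it level $k$. For a point $u$ of level $j\ge1$, apply the construction dilated by $H^{j-1}$ and centred at $x_u$. It uses the window
$$[x_u-KH^j,\,x_u+KH^j]\times[H^{j-1},H^j).$$
The chosen points are the offspring of $u$, and have level $j-1$. They are connected to $u$ because $h_u\ge H^j$.

All windows used by a level-$j$ point and its descendants lie within horizontal distance $2KH^j$ of it. Siblings of level $j$ are more than $4KH^j$ apart, and different levels use different heights. So all windows are disjoint. The generation sizes $Z_0,\dots,Z_k$ thus form a Galton–Watson process with offspring law $\xi$, and they count distinct points of one component.

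We claim that
$$\rho=\sup_{H\ge2,\ K\ge1}\frac{\log b(H,K)}{\log H}.\tag{12}$$
Starting from $v_{H^k}$ gives $m(H^k)\ge b^k$, so $\rho$ is at least the supremum.

Conversely, take $K=\log^2H$. W.o.p. $D^K=D(v_H)$, and every unit interval in $[-KH,KH]$ contains at most $\log^2H$ positions. In that case $\xi\ge(|D(v_H)|-1)/(C\log^4H)$. By Lemma 4 and Cauchy–Schwarz, the exceptional event contributes $o(1)$ to $m(H)$. So $b\ge(m(H)-2)/(C\log^4H)$ for large $H$, which proves (12).

Given $\varepsilon\in(0,\frac12)$, fix $H$ and $K$ with $b>H^{\rho-\varepsilon}>1$. Since $\xi$ is bounded, $\mathbb EZ_k^2\le Cb^{2k}$. By Paley–Zygmund, $\mathbb P(Z_k\ge b^k/2)\ge c$ for all $k$.

Take the largest $k$ with $2H^k\le T$. The interval $[0,\Lambda)$ contains at least $c\sqrt{\log N}$ disjoint intervals of length $6KH^k$. In each, look for a point with height in $[H^k,2H^k]$ and position within $H^k$ of the midpoint. One exists with probability $1-e^{-\lambda}$. If so, start the branching process from the leftmost one.

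These trials are independent. Each produces at least $b^k/2$ vertices in one component of $G'$ with probability bounded below. By Lemma 3, a.a.s. $|L_1|\ge b^k/2\ge n^{\rho-2\varepsilon}$. Together with Section 5.2, this proves $\log|L_1|/\log n\to\rho$ in probability.

### 5.4 The exponent is less than 1

**Lemma 11.** *Put $\beta=q_0^2e^{-19\lambda}$. Suppose $\gamma\in(0,\frac12)$ satisfies*
$$5^\gamma\Big(1-\beta+\frac{6\lambda\gamma}{1/2-\gamma}\Big)\le1.\tag{13}$$
*Then $\mathbb P(\mathcal C(o)\text{ contains a point of height at least }H)\le CH^{-\gamma}$.*

*Proof.* Let $U(t)=\{|x|\le t+\sqrt{th}\}$. This region contains all possible neighbours of points in $[-t,t]\times[1,t]$. For $yt\ge1$,
$$\mu\big(U(t)\cap\{h>yt\}\big)=\lambda\big(2/y+4/\sqrt y\big).\tag{14}$$
Set $t_0=h_o$. Let $s_k$ be the maximum of $t_k$ and the heights in $\mathcal P\cap U(t_k)$, and set $t_{k+1}=5s_k$. Let $\mathcal F_k$ record $h_o$ and the points revealed successively in $U(t_0),\dots,U(t_k)$. Each region is determined before it is revealed. So, given $\mathcal F_k$, the process outside $U(t_k)$ is Poisson with intensity $\mu$.

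Let $E_k\in\mathcal F_{k+1}$ be the event that both $[3s_k,4s_k]$ and $[-4s_k,-3s_k]$ contain $s_k$-cuts, and that $U(t_{k+1})$ contains no point higher than $s_k$. On $E_k$, the component of $o$ in $\mathcal P_{s_k}\cup\{o\}$ is trapped between the two cuts and has no higher neighbour. So $\mathcal C(o)$ has no point higher than $s_k$.

The two cut events depend on the two halves of $\{2s_k<|x|\le5s_k,\ h\le s_k\}$, which is disjoint from $U(t_k)$. The third condition concerns a region of measure at most $19\lambda$, by (14), and the revealed part of that region is empty. Hence $\mathbb P(E_k\mid\mathcal F_k)\ge\beta$.

Put $\zeta=s_{k+1}/t_{k+1}\ge1$. By (14), $\mathbb P(\zeta>y\mid\mathcal F_k)\le6\lambda/\sqrt y$ for $y\ge1$. Therefore $\mathbb E[\zeta^\gamma-1\mid\mathcal F_k]\le6\lambda\gamma/(\frac12-\gamma)$. By (13),
$$\mathbb E\big[(s_{k+1}/s_k)^\gamma\,\mathbf 1_{E_k^c}\mid\mathcal F_k\big]\le1 .$$
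So $X_k=s_k^\gamma\,\mathbf 1\{E_0,\dots,E_{k-1}\text{ all fail}\}$ is a nonnegative supermartingale. The same tail bound gives $\mathbb EX_0\le C\,\mathbb Eh_o^\gamma<\infty$.

If $\mathcal C(o)$ reaches height $H$, then $X_k\ge H^\gamma$ at the first $k$ with $s_k\ge H$. The maximal inequality finishes the proof. $\square$

Let $\gamma$ satisfy (13), and fix $H$ and $K$. Count the points with $|x|\le3KH^k$ whose component reaches height $H^k$. By Lemma 11, their expected number is at most $CH^{k(1-\gamma)}$. By the construction in Section 5.3, it is at least $(1-e^{-\lambda})b^k$. Letting $k\to\infty$ gives $b\le H^{1-\gamma}$. By (12), $\rho\le1-\gamma$.

Since $\beta>0$, condition (13) holds for small $\gamma>0$. So $\rho<1$ for every $\lambda<\lambda_c$.

As $\lambda\to0$ we have $\beta\to1$, by Lemma 8(i). Since $3\sqrt5<7$, condition (13) holds with $\gamma=\frac12-7\lambda$ for small $\lambda$. Thus $\rho\le\frac12+7\lambda$ for small $\lambda$.

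### 5.5 The exponent tends to 1 at the critical point

The quantity $b(H,1)$ is defined for every $\lambda$. It is continuous in $\lambda$, being the mean of a bounded function of the points in a bounded window.

Take $\lambda=\lambda_c$ and $H=\Lambda$. Apply (10) after translating $[0,\Lambda)$ to be centred at $0$. The component in (10) has an edge covering $0$, and the endpoints of that edge are adjacent to $v_H$. So a.a.s. $|D^1|\ge cH$. Also, a.a.s. every unit interval in $[-H,H]$ contains at most $\log^2H$ positions.

Hence $b(H,1)\ge cH/\log^2H$ at $\lambda_c$, for arbitrarily large $H$. By continuity and (12), $\liminf_{\lambda\uparrow\lambda_c}\rho\ge1$. This completes the proof of Theorem 2. $\square$

## 6. A fixed number of vertices

With $R$ fixed, adding vertices cannot decrease $|L_1|$. A Poisson($n$) variable is at most $n$ with probability bounded below, and likewise at least $n$. So an upper or lower bound on $|L_1|$ fails in the $n$-vertex model with probability at most $C$ times its failure probability in the Poisson model. This transfers Theorem 2.

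For (1), we first check that $\kappa$ is continuous in $\lambda$. Couple the processes monotonically for all intensities up to $2\lambda$. The component $\mathcal C(o)$ is finite at intensity $2\lambda$, so it is almost surely constant for intensities in a neighbourhood of $\lambda$. Dominated convergence gives continuity.

The $n$-vertex graph can a.a.s. be sandwiched between the Poisson models with parameters $((1\pm\varepsilon)n,(1\pm\varepsilon)\nu)$, which have the same $R$. Our proofs did not require $n$ to be an integer. Apply (1) to both models and let $\varepsilon\to0$.
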